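\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\def\R{{\mathbb R}}
\def\P{{\mathbb P}}
\def\E{{\mathbb E}}
\def\I{{\mathbb I}}
\def\V{{\mathbb V\rm ar\,}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{Convexity Approach to Risk Processes\\
with Near-Critical Premium Rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a renewal risk process whose premium rate tends to the critical
value as the reserve grows. We give a short proof of the two-sided power bounds
for its ruin probability due to Denisov, Gotthardt, Korshunov and Wachtel,
under the original assumptions. A convexity inequality, which needs neither
smoothness nor moment conditions, reduces the problem to one Taylor expansion
of a power function. The method also gives the exact power asymptotics and the
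bounds of Weibull type.
\end{abstract}

\section{Introduction}
\label{sec:intro}

In the {\it Sparre Andersen model} of collective risk, claims of sizes
$\xi_1,\xi_2,\ldots$ arrive at the epochs $T_n=\tau_1+\ldots+\tau_n$.
The $\xi$'s and the $\tau$'s are copies of random variables $\xi\ge0$ and
$\tau>0$, and all of them are independent. If premiums come in at a constant
rate greater than the {\it critical rate}
\[
v_c\ :=\ \E\xi/\E\tau
\]
and the Cram\'er condition holds, then Lundberg's inequality gives an
exponential bound for the probability of ruin. Its proof consists in stopping
an exponential martingale, see Asmussen and Albrecher \cite{AA}.

Now let the premium rate be a bounded measurable function $v\ge0$ of the
current reserve. Between claims, the reserve started at $x$ follows the
solution $V_x$ of the equation
\begin{equation}\label{flow}
V_x(t)\ =\ x+\int_0^t v(V_x(s))ds.
\end{equation}
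The values $R_n$ of the reserve just after the claims form a Markov chain,
which we stop once it becomes negative. Its jump from $x\ge0$ is distributed as
\[
\Delta(x)\ :=\ V_x(\tau)-x-\xi,
\]
and the {\it ruin probability} is
\[
\psi(x)\ :=\ \P_x\{R_n<0\mbox{ for some }n\ge0\}.
\]
For this model we refer to \cite[Chapter VIII]{AA} and to Albrecher et al.\
\cite{A_all}, where $\psi$ is found analytically for special distributions of
$\xi$ and $\tau$.

We are interested in premium rates such that, for some $\theta>0$ and
$\alpha\in(0,1]$,
\begin{equation}\label{rate}
\Bigl|v(z)-v_c-\frac{\theta}{z^\alpha}\Bigr|\ \le\ p(z)
\quad\mbox{for all }z>1,
\end{equation}
where $p$ is decreasing and integrable at infinity. (Monotonicity is always
meant in the weak sense.) The drift of $\{R_n\}$ then vanishes at infinity.
Test functions for such chains go back to Lamperti \cite{Lamp60}; see also
Menshikov et al.\ \cite{MPW}. If, for example, $\alpha=1$ and $\tau$ and $\xi$
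are exponential with parameters $\lambda$ and $\mu$, then the explicit formula
for $\psi$ shows that it decays as $x^{1-\theta\mu^2/\lambda}$, provided this
exponent is negative.

General distributions were treated by Denisov, Gotthardt, Korshunov and
Wachtel \cite{DGKW}. Their main result, \cite[Theorem 5]{DGKW}, says that for
$\alpha=1$ the ruin probability lies between two multiples of $(1+x)^{-\rho}$,
with an explicit $\rho$. Their method is developed for general chains in
Denisov et al.\ \cite[Chapter 3]{DKW}. The function $x^{-\rho}$ is only
approximately harmonic, so they perturb it in two directions by means of $p$
and expand the perturbed functions to the third order. For this to work, $p$
has to be replaced by a differentiable integrable majorant, with
$p'(x)=O(1/x^2)$, in comparison with which every remainder is negligible.
Seven auxiliary lemmas go into the construction of that majorant.

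The purpose of this paper is to show that the perturbation need not be expanded
at all. We take it to be a convex function of the approximately harmonic one.
Then every jump, small or large, contributes to its drift with the right sign,
apart from a linear term. A single downward step of fixed size already
contributes enough to absorb the error, see Lemma~\ref{l:convex}. No
regularisation of $p$ is needed, and it only remains to expand $x^{-\rho}$
itself. The complete proof of the power bounds consists of
Section~\ref{sec:test} and one computation in Section~\ref{sec:1x}.

The rest of the paper is not needed for that proof. Corollary~\ref{cor:exact}
sharpens the bounds to $\psi(x)\sim c/x^\rho$, which is stated in \cite{DGKW}
for special distributions only. Sections~\ref{sec:alpha} and~\ref{sec:heavy}
give short proofs of the other two pairs of bounds from \cite{DGKW}.

The scheme of stopping a sub- and a supermartingale, and the choice of the
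approximately harmonic functions in Sections~\ref{sec:1x} and~\ref{sec:alpha},
are taken from \cite{DGKW}. The idea of adding a correction built from a
monotone majorant of the error appears in the work of Denisov and Wachtel on
killed random walks and Markov chains, see \cite{DW1} and
\cite[Section 8.1]{DW2}; Lemma~\ref{l:convex} is a variant of it. Results
related to Corollary~\ref{cor:exact} are due to Lo et al.\ \cite{LMW}, who prove
regular variation of return probabilities for Lamperti chains with bounded
jumps, and to Kosygina and Zerner \cite{KZ}, who find power asymptotics for
some branching processes with migration. We use no result of these works in the
proofs.

\section{Test functions for the underlying Markov chain}
\label{sec:test}

Throughout the paper we assume \eqref{rate} and
\[
b\ :=\ \V\xi+v_c^2\V\tau\ \in\ (0,\infty).
\]
As in \cite{DGKW}, we also require that
\begin{equation}\label{inf}
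\inf_{y\le a}\psi(y)\ >\ 0\quad\mbox{for all }a.
\end{equation}
Put $\overline v:=\sup_z v(z)$, $\zeta:=\overline v\tau+\xi$ and
$X:=v_c\tau-\xi$. Then $\E X=0$, $\E X^2=b$, $\Delta(x)\ge-\xi$, and both $|X|$
and $|\Delta(x)|$ are at most $\zeta$. We have
$\Delta(x)-X=\int_0^\tau(v(V_x(s))-v_c)ds$, where
$x\le V_x(s)\le x+\overline v\tau$. So \eqref{rate} gives, for $x>1$,
\begin{align}
|\Delta(x)-X|\ &\le\ p(x)\tau+\theta\tau/x^\alpha,\label{jump1}\\
|\Delta(x)-X-\theta\tau/x^\alpha|\ &\le\
p(x)\tau+\theta\overline v\tau^2/x^{1+\alpha}.\label{jump2}
\end{align}
In particular, $\Delta(x)\to X$ as $x\to\infty$. Since $X$ is centred and
non-degenerate, $\P\{X<-\delta\}>\delta$ for some $\delta>0$, and by Fatou's
lemma
\begin{equation}\label{down}
\P\{\Delta(x)\le-\delta\}\ \ge\ \delta\quad\mbox{for all large }x.
\end{equation}

Write $m_k(x):=\E\Delta^k(x)$, and denote the drift of a bounded function $G$ by
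\[
LG(x)\ :=\ \E G(x+\Delta(x))-G(x).
\]
The first lemma is the usual optional stopping argument.

\begin{lemma}\label{l:stop}
Let $G>0$ be a bounded decreasing function on $\R$ with $G(\infty)=0$, and let
$a\ge0$ be so large that \eqref{down} holds on $(a,\infty)$.
\begin{itemize}
\item[(i)] If $LG\le0$ on $(a,\infty)$, then $\psi(x)\le G(x)/G(a)$ for all $x$.
\item[(ii)] If $LG\ge0$ on $(a,\infty)$, then
$\psi(x)\ge\dfrac{G(x)}{\sup G}\,\inf\limits_{y\le a}\psi(y)$ for all $x$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\sigma:=\inf\{n\ge0:R_n\le a\}$. By the strong Markov property,
\[
\P_x\{\sigma<\infty\}\inf_{y\le a}\psi(y)\ \le\ \psi(x)\ \le\
\P_x\{\sigma<\infty\}.
\]
In case (i), $G(x)\ge\E_xG(R_{n\wedge\sigma})\ge G(a)\P_x\{\sigma\le n\}$, and
we let $n\to\infty$. In case (ii), let $\nu$ be the exit time from $(a,z]$. It
is finite a.s., because from any point of this interval the chain exits within
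$N=\lceil z/\delta\rceil$ steps with probability at least $\delta^N$. Hence
$G(x)\le\E_xG(R_\nu)\le\P_x\{\sigma<\infty\}\sup G+G(z)$, and we let
$z\to\infty$.
\end{proof}

The next lemma is the key step. It uses nothing about the jumps except
\eqref{down}.

\begin{lemma}\label{l:convex}
Let $u\ge0$ be an integrable function on $\R$ which is eventually positive and
decreasing, and let $U(x):=\int_x^\infty u(z)dz$. Suppose that
\begin{equation}\label{almost}
|LU(x)|\ \le\ g(x)u(x)\quad\mbox{for all large }x,
\end{equation}
where $g$ is decreasing and integrable at infinity. Then there are decreasing
functions $U_\pm$ such that $U/2\le U_\pm\le3U/2$, $U_\pm(x)\sim U(x)$ as
$x\to\infty$, and, for all large $x$,
\begin{equation}\label{signs}
LU_-(x)\ \le\ 0,\qquad LU_+(x)\ \ge\ g(x)u(x)-|LU(x)|\ \ge\ 0.
\end{equation}
Consequently, $c_1U\le\psi\le c_2U$ for some positive constants $c_1$ and $c_2$.
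\end{lemma}

\begin{proof}
Put $K:=3/\delta^3$. Choose $x_0$ such that $K\int_{x_0}^\infty g(y)dy\le1/2$
and $u$ decreases on $[x_0,\infty)$, and define
\[
w(z):=K\int_{\max(z,x_0)}^\infty g(y)dy,\qquad
W(x):=\int_x^\infty w(z)u(z)dz,\qquad U_\pm:=U\pm W.
\]
The function $w$ is at most $1/2$ and decreases to $0$. Thus
$U_\pm(x)=\int_x^\infty(1\pm w(z))u(z)dz$ are decreasing, lie between $U/2$ and
$3U/2$, and are equivalent to $U$. For every real $h$,
\[
W(x+h)-W(x)-w(x)\bigl(U(x+h)-U(x)\bigr)
\ =\ \int_{x+h}^x\bigl(w(z)-w(x)\bigr)u(z)dz.
\]
As $w$ decreases, the right hand side is non-negative for either sign of $h$;
in other words, $W$ is a convex function of $U$. If $h\le-\delta$ and
$x\ge x_0+\delta$, then the right hand side is at least
\[
\int_{x-\delta}^xK(x-z)g(x)u(x)dz\ =\ \frac{3}{2\delta}\,g(x)u(x),
\]
because $g$ and $u$ decrease. Put $h=\Delta(x)$ and take expectations. By
\eqref{down} and \eqref{almost}, for all large $x$,
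\[
LW(x)\ \ge\ w(x)LU(x)+\tfrac32\,g(x)u(x)\ \ge\ g(x)u(x).
\]
This proves \eqref{signs}. The last claim follows from \eqref{inf} and
Lemma~\ref{l:stop} applied to $U_-$ and $U_+$.
\end{proof}

\section{Premium rate exceeding the critical one by $\theta/x$}
\label{sec:1x}

Our main goal is the following result, which is \cite[Theorem 5]{DGKW}.

\begin{theorem}\label{thm:main}
Assume \eqref{inf} and \eqref{rate} with $\alpha=1$, and let
\[
\rho\ :=\ \frac{2\theta\E\tau}{\V\xi+v_c^2\V\tau}-1\ >\ 0.
\]
If $\E\tau^2\log(1+\tau)<\infty$ and $\E\xi^{\rho+2}<\infty$, then, for some
positive constants $c_1$ and $c_2$,
\[
\frac{c_1}{(1+x)^\rho}\ \le\ \psi(x)\ \le\ \frac{c_2}{(1+x)^\rho}
\quad\mbox{for all }x>0.
\]
\end{theorem}

\begin{proof}
It suffices to check \eqref{almost} for $U(x)=\max(x,1)^{-\rho}$, that is, for
$u(x)=\rho x^{-\rho-1}\I\{x>1\}$. The function $f(t):=\max(1+t,1/2)^{-\rho}$ is
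bounded on $\R$ and smooth near zero, so
\[
f(t)\ =\ 1-\rho t+\frac{\rho(\rho+1)}{2}t^2+O\bigl(t^2\min(|t|,1)\bigr)
\quad\mbox{uniformly for }t\in\R.
\]
For $x\ge2$ and all $h$,
\[
0\ \le\ U(x+h)-x^{-\rho}f(h/x)\ \le\ \I\{h<-x/2\}.
\]
Putting $h=\Delta(x)$, taking expectations and dividing by $u(x)$, we get
\[
\frac{LU(x)}{u(x)}\ =\ -m_1(x)+\frac{\rho+1}{2x}m_2(x)
+O\Bigl(\frac1x\E\zeta^2\min(\zeta/x,1)+x^{\rho+1}\P\{\xi>x/2\}\Bigr).
\]
By \eqref{jump2}, and by \eqref{jump1} together with
$|\Delta^2(x)-X^2|\le2\zeta|\Delta(x)-X|$,
\begin{equation}\label{m12}
m_1(x)=\theta\E\tau/x+O(p(x)+1/x^2),\qquad m_2(x)=b+O(p(x)+1/x).
\end{equation}
The terms of order $1/x$ cancel, since $(\rho+1)b/2=\theta\E\tau$. Hence
\eqref{almost} holds with a constant multiple of
\[
p(x)+\frac1{x^2}+\frac1x\E\zeta^2\min(\zeta/x,1)+\E\{\xi^{\rho+1};\ \xi>x/2\}
\]
as $g(x)$. All four terms decrease, and the first two are integrable at
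infinity. By Fubini's theorem, the integrals of the last two over $(1,\infty)$
are at most $\E\zeta^2(1+\log(1+\zeta))$ and $2\E\xi^{\rho+2}$ respectively.
Both are finite by assumption, so Lemma~\ref{l:convex} applies.
\end{proof}

We have not used monotonicity of $\psi$. It does hold if \eqref{flow} has only
one solution for each $x$. Indeed, two solutions that meet then coincide from
that time on, so $V_x(t)$ increases in $x$. If two reserves are driven by the
same $\tau$'s and $\xi$'s, the lower one therefore stays lower until it is
ruined. This leads to an analogue of the Cram\'er--Lundberg approximation, with
no non-lattice condition.

\begin{corollary}\label{cor:exact}
Under the conditions of Theorem~\ref{thm:main}, if the solutions of
\eqref{flow} are unique, then $x^\rho\psi(x)$ has a finite positive limit as
$x\to\infty$.
\end{corollary}

\begin{proof}
Fix $\varepsilon\in(0,1)$ and add to the function $g$ above the decreasing
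integrable term
\[
2\rho^{-1}\E\{(\xi/\varepsilon)^{\rho+1};\ \xi>\varepsilon x\}
\ \ge\ 2\P\{\xi>\varepsilon x\}/u(x).
\]
Then \eqref{signs} gives $LU_+(x)\ge2\P\{\xi>\varepsilon x\}$ for all large $x$.
For a large $a$, let $G(y):=U_+(\max(y,(1-\varepsilon)a))$. If $x>a$, then
$G(x)=U_+(x)$, and $G(x+\Delta(x))=U_+(x+\Delta(x))$ unless
$\xi>\varepsilon x$. Since $U_+\le3/2$, it follows that $LG\ge0$ on
$(a,\infty)$. By Lemma~\ref{l:stop}(ii) and the monotonicity of $\psi$,
\[
\psi(x)\ \ge\ \frac{U_+(x)}{U_+((1-\varepsilon)a)}\,\psi(a)
\quad\mbox{for all }x>a.
\]
Recall that $U_+(x)\sim x^{-\rho}$. Letting first $x\to\infty$ and then
$a\to\infty$, we obtain
\[
\liminf_{x\to\infty}x^\rho\psi(x)\ \ge\
(1-\varepsilon)^\rho\limsup_{a\to\infty}a^\rho\psi(a).
\]
So the limit exists, and it is finite and positive by Theorem~\ref{thm:main}.
\end{proof}

\section{Premium rate exceeding the critical one by $\theta/x^\alpha$}
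\label{sec:alpha}

Let $\alpha\in(0,1)$, $\gamma:=\min\{k\ge1:\alpha k>1\}$ and
$r_1:=2\theta\E\tau/b$. Note that $\gamma\ge2$ and
$1<\alpha\gamma\le1+\alpha$.

\begin{theorem}\label{thm:alpha}
Assume \eqref{inf} and \eqref{rate}. Let $\E\tau^{\gamma+1}<\infty$ and
$\E e^{r\xi^{1-\alpha}}<\infty$ for some $r>r_1/(1-\alpha)$. Then there are
reals $r_2,\ldots,r_{\gamma-1}$ and positive constants $c_1$, $c_2$ such that,
with
\[
q(x):=\sum_{j=1}^{\gamma-1}\frac{r_j}{x^{\alpha j}}
\quad\mbox{and}\quad Q(x):=\int_1^xq(z)dz,
\]
we have
$c_1x^\alpha e^{-Q(x)}\le\psi(x)\le c_2x^\alpha e^{-Q(x)}$ for all $x>1$.
\end{theorem}

Evaluating $Q$ gives the two cases of \cite[Theorem 10]{DGKW}; its last term
is logarithmic if $\alpha(\gamma-1)=1$.

\begin{proof}
The polynomial
\[
F(s,t)\ :=\ \sum_{k=1}^\gamma\frac{(-t)^{k-1}}{k!}\E(X+\theta s\tau)^k
\]
vanishes at the origin, where $\partial_sF=\theta\E\tau$ and
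$\partial_tF=-b/2$. By the implicit function theorem it has an analytic root
$t=r_1s+r_2s^2+\ldots$ near $s=0$. This defines the $r_j$'s and ensures that
\begin{equation}\label{root}
F(x^{-\alpha},q(x))\ =\ O(x^{-\alpha\gamma}).
\end{equation}
Take $u(x):=e^{-Q(x)}\I\{x>1\}$. It is integrable and eventually decreasing,
and $U(x)\sim x^\alpha e^{-Q(x)}/r_1$ by L'H\^opital's rule. So we only need to
check \eqref{almost}.

Fix $r'\in(r_1/(1-\alpha),r)$ and write $y^-:=\max(-y,0)$. We claim that, for
all large $x$ and all real $y$,
\begin{equation}\label{expand}
\biggl|\frac{u(x+y)}{u(x)}-\sum_{k=0}^{\gamma-1}\frac{(-q(x)y)^k}{k!}\biggr|
\ \le\ Cx^{-\alpha\gamma}(1+|y|^\gamma)e^{r'(y^-)^{1-\alpha}}.
\end{equation}
If $y\ge-x^\alpha$, then $Q(x+y)-Q(x)$ and $q(x)y$ are bounded below by a
constant and differ by $O(y^2x^{-1-\alpha})$. Hence the ratio equals
$e^{-q(x)y}+O(y^2x^{-1-\alpha})$, and \eqref{expand} follows from Taylor's
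formula for the exponential function. If $y<-x^\alpha$, then
$(|y|x^{-\alpha})^\gamma\ge1$ and the sum is at most
$C(|y|x^{-\alpha})^\gamma$ in absolute value. The ratio is at most
$Ce^{r'|y|^{1-\alpha}}$, because $q(z)\le r'(1-\alpha)z^{-\alpha}$ for large $z$
and $z^{1-\alpha}$ is subadditive. So \eqref{expand} holds in this case too.

Integrate \eqref{expand} over $y$ between $0$ and $\Delta(x)$ and take
expectations. Since $\E\zeta(1+\zeta^\gamma)e^{r'\xi^{1-\alpha}}$ is finite, by
the moment conditions and the independence of $\tau$ and $\xi$, we get
\[
-\frac{LU(x)}{u(x)}\ =\ \sum_{k=1}^\gamma\frac{(-q(x))^{k-1}}{k!}m_k(x)
+O(x^{-\alpha\gamma}).
\]
By \eqref{jump2} and $\E\zeta^{\gamma+1}<\infty$,
\[
m_k(x)\ =\ \E(X+\theta\tau/x^\alpha)^k+O(p(x)+x^{-1-\alpha})
\quad\mbox{for all }k\le\gamma.
\]
In view of \eqref{root}, condition \eqref{almost} holds with
$g(x)=C(p(x)+x^{-\alpha\gamma})$.
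\end{proof}

\section{Regularly varying claim sizes}
\label{sec:heavy}

We finish with \cite[Theorem 12]{DGKW}. There it is proved by means of a
truncated chain and its renewal measure, under the condition
$\E\tau^2\log(1+\tau)<\infty$. In fact Lemma~\ref{l:stop} is enough, and the
logarithm may be dropped.

\begin{theorem}\label{thm:heavy}
Assume \eqref{rate} with $\alpha=1$, and let $\E\tau^2<\infty$. If
$\overline F(x):=\P\{\xi>x\}$ is regularly varying with index $-2-\beta$, where
$0<\beta<\rho$, then, for some positive constants $c_1$ and $c_2$,
\[
c_1\int_x^\infty y\overline F(y)dy\ \le\ \psi(x)\ \le\
c_2\int_x^\infty y\overline F(y)dy\quad\mbox{for all }x>0.
\]
\end{theorem}

\begin{proof}
Condition \eqref{inf} holds because $\xi$ is unbounded. Let
$H(x):=\int_x^\infty\int_y^\infty\overline F(z)dz\,dy$ for $x\ge0$, and
$H(x):=H(0)$ for $x<0$. Karamata's theorem \cite[Proposition 1.5.10]{BGT} says
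that $\int_x^\infty f(y)dy\sim xf(x)/(s-1)$ if $f$ is regularly varying with
index $-s<-1$. Hence $H'(x)\sim-x\overline F(x)/(\beta+1)$, and $H(x)$ is
comparable with $\int_x^\infty y\overline F(y)dy$ for $x>0$. For $h\ge-x/2$,
\[
H(x+h)-H(x)\ =\ hH'(x)+h^2\int_0^1(1-s)\overline F(x+sh)ds.
\]
Here $\overline F(x+sh)/\overline F(x)$ is uniformly bounded, and it tends to
$1$ as $x\to\infty$ if $h$ stays bounded. Further,
$x\E\{\Delta(x);\ \Delta(x)\ge-x/2\}\to\theta\E\tau$, owing to \eqref{m12},
$xp(x)\to0$ and $\E\xi^2<\infty$. So, by dominated convergence,
\[
\E\{H(x+\Delta(x))-H(x);\ \Delta(x)\ge-x/2\}\ \sim\ -\kappa\overline F(x),
\qquad \kappa:=\frac{\theta\E\tau}{\beta+1}-\frac b2,
\]
and $\kappa>0$ because $\beta<\rho$. For $G_-:=\min(H,\varepsilon)$ and
$G_+:=H+K\I_{(-\infty,0)}$ this gives, as $x\to\infty$,
\begin{align*}
LG_-(x)\ &\le\ -(\kappa+o(1))\overline F(x)+\varepsilon\overline F(x/2),\\
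LG_+(x)\ &\ge\ -(\kappa+o(1))\overline F(x)
+K\P\{\overline v\tau\le x\}\overline F(2x).
\end{align*}
If $0<\varepsilon<2^{-2-\beta}\kappa$ and $K>2^{2+\beta}\kappa$, then
$LG_-(x)\le0\le LG_+(x)$ for all large $x$. Lemma~\ref{l:stop} completes the
proof.
\end{proof}

\end{document}
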